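\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Law}{\operatorname{Law}}

\title{Sharp Maximal Inequalities for Mixing Empirical Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, how large the expected supremum of an empirical process can be under a prescribed mixing rate. For every class of integrable functions, every marginal law, every rate and every sample size, the answer is given by a multiplier process built from independent data. The upper bound needs only a Hamming version of $\tau$-mixing, and the lower bound is attained by $\beta$-mixing processes. No entropy, boundedness or summability condition is imposed. A second inequality, valid for general $\tau$-mixing, sharpens the generic chaining bound of Pouzo. As applications, every bounded universal Donsker class remains Donsker under summable $\beta$-mixing, and we find the exact worst-case rate of uniform convergence over VC classes for every mixing rate.
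\end{abstract}

\section{Introduction}

Let $(X_i)_{i\in\mathbb Z}$ be a stationary process with marginal law $P_X$ on a Polish space $\X$, and let $G_n[f]:=n^{-1/2}\sum_{i=1}^n(f(X_i)-P_Xf)$. Uniform limit theorems over a class $\F$ rest on inequalities
\begin{align}\label{eq:goal}
E\sup_{f\in\F}|G_n[f]|\le\Gamma .
\end{align}
For independent data, symmetrization identifies the best $\Gamma$ for every class: it is the Rademacher complexity. Our aim is the corresponding statement for mixing data.

Under summable $\beta$-mixing, bounds of the form \eqref{eq:goal} are known for VC classes \cite{AY}, for classes with bracketing entropy \cite{DMR95} and for classes with uniform entropy \cite{Rio98}. Slower rates were considered in \cite{Yu}. Two recent papers allow arbitrary rates and are the closest to this one. Pouzo \cite{Pouzo} works under $\tau$-mixing and uses generic chaining with a different block length for each link. Deb and Mukherjee \cite{DebM} work with bracketing entropy under $\beta$-mixing, and discover that large classes retain the IID rate under long-range dependence. See also \cite{ABG} for tail bounds by generic chaining, \cite{BP} for regenerative Markov chains, and \cite{DM15} for smooth Banach spaces.

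These results do not identify the best $\Gamma$ for a given class and a given mixing rate. The entropy and chaining bounds above are not two-sided even for IID data. Blocking at a single scale does apply to every class, but it treats all observations as if they had the same memory, and so it loses the root-$n$ rate under polynomial mixing.

We show that the worst case has a simple description. Attach to each of $n$ independent observations a run length $R$, possibly depending on the observation, whose tail is bounded by the mixing rate. Count the observation $R$ times, with a random sign, with probability $1/R$, and discard it otherwise. Theorem \ref{thm:main} states that the largest expected supremum obtained in this way is the best $\Gamma$, up to universal constants.

The dependence coefficient in Theorem \ref{thm:main} is at most the $\beta$-coefficient. For indicators of half-lines, H\"older balls and Sobolev balls it is also at most the coefficient of \cite{Pouzo}. For some other classes the latter is much smaller, and then a comparison with independent data is false (Remark \ref{rem:false}). Theorem \ref{thm:tau} covers that case. It implies the main theorem of \cite{Pouzo} in its full generality and strictly improves it.

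Several ingredients are borrowed. The couplings are due to Berbee \cite{Berbee}, Goldstein \cite{Goldstein}, and Dedecker, Prieur and Merlev\`ede \cite{DP,DM06}. Adding one observation at a time follows Rio's Lindeberg method \cite{Rio95}. Viennet \cite{Viennet} observed that a single weight on $\X$ controls all variances at once, and processes with long constant runs were used for counterexamples in \cite{DMR94}. Link-dependent block lengths appear in \cite{Pouzo,DebM}. The main new ingredients are Lemma \ref{lem:block}, a Lindeberg inequality that needs convexity but no smoothness, and the averaging argument that follows it.

Section \ref{sec:main} states the results and their consequences, and Section \ref{sec:proofs} proves them. The couplings and two deterministic lemmas are in the Appendix.

\section{A Two-Sided Maximal $L^1(P)$ Inequality}\label{sec:main}

Throughout, $\F\subseteq L^1(P_X)$ is countable, to avoid measurability questions. The symbol $\LL$ denotes a universal constant whose value may change from line to line. Bounds for $\sup_{f,f_0}|G_n[f-f_0]|$ follow from \eqref{eq:goal} applied to $\F-\F$.

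The proof of the main upper bound does not use chaining. One coupling, at the largest useful scale, reduces the sample to independent blocks. The supremum is a convex function of the sum, so the effect of adding an observation can be bounded by second differences of this function. The step size in these differences is the random lag $R$ at which the observation forgets its past.

Two difficulties arise. First, the point at which a second difference is taken depends on the observation. A self-bounding inequality moves that point $R$ steps back in time. Second, $R$ depends on the whole past of its block. Averaging over the exchangeable blocks removes this dependence. What remains are the increments of the multiplier process described in the introduction.

\paragraph{Measure of Dependence.} Let $\mathcal M_j^l:=\sigma(X_i:j\le i\le l)$. For a pseudo-metric $d\le1$ on $\X$, put
\begin{align*}
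\tau_d(q):=\max_{l\in\{1,q\}}\ \inf\ \frac1l\sum_{i=1}^lE\,d(X_i,X_i^*),\qquad q\in\mathbb N.
\end{align*}
The infimum is over all $(X_1^*,\dots,X_l^*)$ distributed as $(X_1,\dots,X_l)$ and independent of $\mathcal M_{-\infty}^{-q}$. We write $\eta$ for $\tau_d$ when $d(x,y)=1\{x\ne y\}$. For a class of bounded functions, we write $\tau$ for $\tau_d$ when $d$ is
\begin{align*}
d_\F(x,y):=\sup_{h\in\F-\F,\ h\neq0}\frac{|h(x)-h(y)|}{2\|h\|_\infty}.
\end{align*}
With $\beta(q):=\beta(\mathcal M_{-\infty}^{-q},\mathcal M_0^\infty)$, Berbee's lemma gives $\tau\le\eta\le\beta$.

Let $\tau^{\rm P}$ be the coefficient of \cite{Pouzo}. It is the Kantorovich dual form of the same quantity, with metric $2d_\F$ and a maximum over more blocks, so $2\tau\le\tau^{\rm P}$. If $d_\F(x,y)\ge1/2$ whenever $x\neq y$, then also $\eta\le\tau^{\rm P}$. This holds for indicators of half-lines, and for H\"older and Sobolev balls, since these contain multiples of all smooth bumps.

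A \emph{rate} is any non-increasing $b:\mathbb N_0\to[0,1]$ with $b(0)=1$. We say that the process \emph{mixes at rate $b$} if $\min_{1\le s\le q}\eta(s)\le b(q)$ for all $q\in\mathbb N$. This holds in particular if $\eta\le b$ or $\beta\le b$.

\paragraph{Measure of Complexity.} A pair of random variables $(Y,R)$ is \emph{admissible} if $Y\sim P_X$, $R\in\{1,\dots,n\}$, and $P(R>k)\le b(k)$ for all $k$. Given $(Y,R)$, let $\xi$ equal $R$ or $-R$ with probability $1/(2R)$ each, and $0$ otherwise. Thus
\begin{align}\label{eq:moments}
E[\,|\xi|\mid Y,R]=1,\qquad E[\xi^2\mid Y,R]=R .
\end{align}

\begin{definition}
With $(Y_i,R_i,\xi_i)$ independent copies of $(Y,R,\xi)$, let
\begin{align*}
\Gamma_n(\F,b):=\sup_{(Y,R)\ {\rm admissible}}E\sup_{f\in\F}\Big|n^{-1/2}\sum_{i=1}^n\xi_i\,(f(Y_i)-P_Xf)\Big| .
\end{align*}
\end{definition}

\paragraph{Notion of distance and choice of block length.} The following objects are needed only for Theorem \ref{thm:tau}. Let $\sigma_q(h):=\max_{k\le q}(EG_k[h]^2)^{1/2}$ and
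\begin{align*}
\mathbf p_n(l):=\min\{s\in\{1,\dots,n\}:n\tau(s)\le s2^l\},\qquad
\|h\|_{(l)}:=2^{l/2}\sigma_{\mathbf p_n(l)}(h)+\frac{2^l\mathbf p_n(l)}{\sqrt n}\|h\|_\infty .
\end{align*}
As in \cite{Talagrand}, an admissible partition sequence is an increasing sequence $(\mathcal T_l)_{l\ge0}$ of partitions of $\F$ with $\mathcal T_0=\{\F\}$ and $\operatorname{card}\mathcal T_l\le2^{2^l}$. The cell containing $f$ is $T(f,\mathcal T_l)$.

\paragraph{Main Results.}

\begin{theorem}\label{thm:main}
For any $P_X$, any $\F$, any rate $b$ and any $n\in\mathbb N$, the following hold.
\begin{enumerate}
\item[(i)] Every stationary process with marginal $P_X$ that mixes at rate $b$ satisfies
\begin{align*}
E\sup_{f\in\F}|G_n[f]|\le\LL\,\Gamma_n(\F,b).
\end{align*}
\item[(ii)] The supremum of $E\sup_{f\in\F}|G_n[f]|$ over stationary processes with marginal $P_X$ and $\beta\le b$ is at least $\Gamma_n(\F,b)/17$.
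\end{enumerate}
\end{theorem}

\begin{proof}
See Sections \ref{sec:upper} and \ref{sec:lower}.
\end{proof}

Hence no bound that depends only on $(P_X,\F,b,n)$ can improve on (i) by more than a universal factor. The optimality is in the worst case over processes, and a particular process may do better.

\begin{theorem}\label{thm:tau}
For any stationary process, any class $\F$ of bounded functions and any $n\in\mathbb N$,
\begin{align*}
E\sup_{f,f_0\in\F}|G_n[f-f_0]|\le\LL\inf_{(\mathcal T_l)}\sup_{f\in\F}\sum_{l=0}^{\lceil\log_2n\rceil}\diam\big(T(f,\mathcal T_l),\|\cdot\|_{(l)}\big),
\end{align*}
where the infimum is over admissible partition sequences.
\end{theorem}

\begin{proof}
See Section \ref{sec:tau}.
\end{proof}

\begin{remark}\rm
Theorem 1 of \cite{Pouzo} bounds the same quantity by a constant times
\[
n^{-1/2}\gamma_{1,a'}(\F,\|\cdot\|_{\infty,\mathbf q_n})+\gamma_{2,a}(\F,\|\cdot\|_{2,\mathbf q_n}),\qquad a,a'\ge1,
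\]
where $\mathbf q_n(l)$ is the least $s\le n$ with $n\tau^{\rm P}(s)\le s2^{l/2}$. Theorem \ref{thm:tau} implies this. Indeed, $\mathbf p_n(l)\le\mathbf q_n(l)$, both sequences are non-increasing, and $\sigma_q\le\LL\|\cdot\|_{2,q}$ by Rio's covariance inequality \cite[Theorem 1.1]{Rio17}. It remains to take for $\mathcal T_l$ the common refinement of the two partitions used in \cite{Pouzo} at level $l-1$.

There are three gains. The blocks are shorter, because $2^l$ replaces $2^{l/2}$. The sum stops at $\log_2n$, so $\gamma_{1,a'}$ need not be finite. Finally, ordinary diameters replace norms of pointwise diameters. We do not claim that Theorem \ref{thm:tau} is two-sided.
\end{remark}

\begin{remark}\label{rem:false}\rm
Theorem \ref{thm:main}(i) becomes false for general classes if $\eta$ is replaced by $\theta:=\max\{\tau^{\rm P},\alpha\}$, where, as in \cite{Pouzo}, $\alpha(q):=\sup_{|\varphi|\le1}E|E[\varphi(X_0)\mid\mathcal M_{-\infty}^{-q}]-P_X\varphi|$.

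Let $n\ge2$, $N=n^2$, $\X=[-N,N]^N$, and let $\F$ consist of the coordinate maps. Draw one coordinate and one sign uniformly. Give that coordinate of every $X_i$ that sign, and fill all other coordinates with independent signs. Then $\tau^{\rm P}\le2/N$, and $\alpha\le N^{-1/2}$ by Bessel's inequality. So $\theta(k)\le b(k):=1/n$ for $k\geq1$, while $\sup_f|G_n[f]|=\sqrt n$. On the other hand, splitting according to $R=1$ or $R>1$ and using \eqref{eq:moments} gives $\Gamma_n(\F,b)\le\LL\sqrt{\log n}$.
\end{remark}

\subsection{Interpretation and Implications of Theorems \ref{thm:main} and \ref{thm:tau}}

\subsubsection{Mixing structure and Geometric structure}

Let $\mathfrak t(\F)$ be the supremum of $E\sup_{f\in\F}|\sum_i\varepsilon_ia_if(x_i)|$ over all finite sequences $x_i\in\X$ and $a_i\in\mathbb R$ with $\sum_ia_i^2=1$. Here and below the $\varepsilon_i$ are independent signs. This type 2 constant depends only on the class.

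\begin{corollary}\label{cor:sep}
If the process mixes at rate $b$, then for all $n,q\in\mathbb N$,
\begin{align*}
E\sup_{f\in\F}|G_n[f]|\le\LL\Big(\mathfrak t(\F)\Big(\sum_{k=0}^{q-1}b(k)\Big)^{1/2}+\sqrt n\,b(q)\sup_{f\in\F}\|f\|_\infty\Big).
\end{align*}
\end{corollary}

\begin{proof}
See Section \ref{sec:cor}.
\end{proof}

\subsubsection{The $m$-dependent case}

Let $b(k)=1\{k<m\}$ with $m\le n$. Multiplying $\xi$ by $m/R$ with probability $R/m$, and by $0$ otherwise, turns it into the multiplier with $R=m$. By Jensen's inequality, the supremum defining $\Gamma_n$ is therefore attained at $R=m$. The bound is then the Rademacher average of about $n/m$ independent observations, each counted $m$ times. For $m=1$, Theorem \ref{thm:main} reduces to the two symmetrization inequalities.

\subsubsection{The $\sum_q\eta(q)<\infty$ case}

A class is \emph{universal Donsker} if it is Donsker for IID data under every law. Such classes need not satisfy the uniform entropy condition \cite{Dudley}. For bounded classes, the next result thus removes the entropy hypotheses of \cite{AY,Rio98}.

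\begin{proposition}
Let $\F$ be a uniformly bounded universal Donsker class, and let $\F_\delta:=\{h\in\F-\F:\|h\|_{L^2(P_X)}\le\delta\}$. If $\sum_q\eta(q)<\infty$, then
\begin{align*}
\lim_{\delta\to0}\limsup_{n\to\infty}E\sup_{h\in\F_\delta}|G_n[h]|=0 .
\end{align*}
If $\sum_q\beta(q)<\infty$, then $G_n$ converges weakly in $\ell^\infty(\F)$ to a tight Gaussian process.
\end{proposition}

\begin{proof}
We first check that $\mathfrak t(\F)<\infty$. Let $w(Q)$ be the expected supremum over $\F$ of the absolute value of the isonormal process on $L^2(Q)$. It is finite for every law $Q$, since $\F$ is bounded and $Q$-Donsker. Also $w(Q)\ge\sqrt t\,w(Q')$ when $Q\ge tQ'$. If $w(Q_k)\ge2^k$ for all $k\ge1$, then $w(\sum_k2^{-k}Q_k)=\infty$, which is impossible. So $\sup_Qw(Q)<\infty$. Taking $Q=\sum_ia_i^2\delta_{x_i}$ and comparing signs with Gaussians gives $\mathfrak t(\F)\le\sqrt{\pi/2}\,\sup_Qw(Q)$.

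Let $b$ be the running minimum of $\eta$, which is summable, and fix $q$. In $\Gamma_n(\F_\delta,b)$, bound the terms with $R_i\le q$ by the contraction principle, and the others by $\mathfrak t(\F)$ and \eqref{eq:moments}. Since $E[R;R>q]\le qb(q)+\sum_{k\ge q}b(k)$,
\begin{align*}
\Gamma_n(\F_\delta,b)\le qE\sup_{h\in\F_\delta}\Big|n^{-1/2}\sum_{i=1}^n\varepsilon_i(h(Y_i)-P_Xh)\Big|+4\mathfrak t(\F)\Big(qb(q)+\sum_{k\ge q}b(k)\Big)^{1/2}.
\end{align*}
The first term vanishes as $n\to\infty$ and then $\delta\to0$, because $\F$ is $P_X$-Donsker \cite[Lemma 2.3.11]{VW}. The second vanishes as $q\to\infty$. Theorem \ref{thm:main} gives the first claim. For the second, $\F$ is totally bounded in $L^2(P_X)$, and the finite-dimensional laws converge by the CLT for bounded sequences with summable strong mixing coefficients \cite[Theorem 18.5.4]{IL}.
\end{proof}

\subsubsection{Maximal inequalities for slow mixing processes}

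For VC classes the worst case can be computed for every rate.

\begin{proposition}\label{pro:VC}
Let $\F$ be the indicators of a class of sets with VC dimension $v$, where $2\le v\le n$. Let $q:=\min\{k\ge1:nb(k)\le vk\}$. Up to universal constants, the supremum of $E\sup_{f\in\F}|G_n[f]|$ over all stationary processes with $\beta\le b$ equals
\begin{align*}
\Big(v\sum_{k=0}^{q-1}b(k)\Big)^{1/2}.
\end{align*}
The same is true for the supremum over all stationary processes that mix at rate $b$.
\end{proposition}

\begin{proof}
Let $B:=\sum_{k<q}b(k)$. Dudley's entropy bound gives $\mathfrak t(\F)\le\LL\sqrt v$ \cite[Corollary 2.2.8, Theorem 2.6.4]{VW}. Since $nb(q)^2\le vqb(q)\le vB$, Corollary \ref{cor:sep} gives the upper bound.

For the lower bound, let $Y$ be uniform on a shattered set of size $v$. Note that $q\le n$, and let $R\le q$ be independent of $Y$ with $P(R>k)=b(k)$ for $k<q$. The supremum of the multiplier sum is $\frac12\sum_x|\zeta_x|$, where $\zeta_x:=\sum_i\xi_i(1\{Y_i=x\}-1/v)$. The summands of $\zeta_x$ are symmetric and bounded by $q$. By minimality of $q$, we have $b(q-1)\ge vq/(2n)$, so
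\[
s^2:=E\zeta_x^2\ge nB/(2v)\ge q^2/4 .
\]
Hence $E\zeta_x^4\le3s^4+q^2s^2\le7s^4$, and $E|\zeta_x|\ge s/\sqrt7$ by H\"older's inequality. Thus $\Gamma_n(\F,b)\ge\sqrt{vB}/\LL$, and Theorem \ref{thm:main}(ii) applies.
\end{proof}

\begin{example}\rm
Let $b(k)=(1+k)^{-m}$ and $n\ge2v$. By Proposition \ref{pro:VC}, the worst-case value of $n^{-1/2}E\sup_f|G_n[f]|$ is, up to constants depending on $m$,
\begin{align*}
\Big(\frac vn\Big)^{\frac m{1+m}}\ \text{ if }m<1,\qquad
\sqrt{\frac vn\log\frac nv}\ \text{ if }m=1,\qquad
\sqrt{\frac vn}\ \text{ if }m>1 .
\end{align*}
The bound of \cite{Pouzo} is infinite for every infinite class of indicators. $\triangle$
\end{example}

\begin{example}\rm
Suppose only that $\tau(k)\le k^{-m}$ with $0<m<1$, and that $\log N(\epsilon,\F,\|\cdot\|_\infty)\asymp\epsilon^{-1/s}$. For $h\in\F-\F$ we have $|\operatorname{Cov}(h(X_{-k}),h(X_1))|\le2\|h\|_\infty^2\tau(k)$. Also $\mathbf p_n(l)\le2(n2^{-l})^{1/(1+m)}$ for $l\le\lceil\log_2n\rceil$. Hence
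\[
\|h\|_{(l)}=O\big(\sqrt n\,(2^l/n)^{m/(1+m)}\|h\|_\infty\big).
\]
Using partitions with cells of diameter $O(2^{-ls})$, Theorem \ref{thm:tau} gives
\begin{align*}
n^{-1/2}E\sup_{f,f_0\in\F}|G_n[f-f_0]|=O\big(n^{-\min\{s,\,m/(1+m)\}}\big),
\end{align*}
with an extra factor $\log n$ when $s=m/(1+m)$. These are the exponents found in \cite{DebM} under $\beta$-mixing. The bound of \cite{Pouzo} is infinite when $s<1$. $\triangle$
\end{example}

\section{Proofs}\label{sec:proofs}

By monotone convergence we may take $\F$ finite. For $x\in\X$ let $\bar x:=(f(x)-P_Xf)_{f\in\F}\in\mathbb R^\F$, and let $\|\cdot\|$ be the maximum norm. Put $S_n:=\sum_{i\le n}\bar X_i$ and, for an admissible pair, $Z_t:=\sum_{i\le t}\xi_i\bar Y_i$.

We use two standard facts freely. Adding an independent centered vector does not decrease an expected norm. Also, $E\|\sum_ia_i\varepsilon_iv_i\|$ is non-decreasing in each $|a_i|$ (the contraction principle).

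\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sec:upper}

Define, with $\min\emptyset=\infty$,
\begin{align}\label{eq:scales}
k_j:=\min\{k\ge1:\eta(k)\le2^{-j}\},\quad J:=\max\{j\ge0:2^jk_j\le n\},\quad q:=k_J,\quad M:=\lfloor n/q\rfloor .
\end{align}
Then $1=k_0\le k_1\le\cdots$, and
\begin{align}\label{eq:scales2}
M\ge2^J,\qquad k_{J+1}>n2^{-J-1},\qquad b(k)\ge2^{-j}\ \text{ whenever }k<k_j .
\end{align}
For $t\in\mathbb Z$ let $T_t:=\sum_{1\le i\le\min\{t,q\}}\bar X_i$. Let $V:=T_U$, where $U$ is uniform on $\{-q,\dots,2q\}$ and independent of the process. For a convex $\Phi:\mathbb R^\F\to\mathbb R$, write
\begin{align*}
\Delta(w;v):=\Phi(w+v)+\Phi(w-v)-2\Phi(w),\qquad D_s(w,x):=\Delta(w;s\bar x)/s .
\end{align*}
The function $\Delta(w;\cdot)$ is convex, even and non-negative, and it vanishes at $0$. Hence $D_s$ is non-decreasing in $s>0$.

The following lemma is the core of the argument. It is proved in Section \ref{sec:block}.

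\begin{lemma}\label{lem:block}
Let $c:=1080$, and let $Y\sim P_X$ be independent of $V$. There are functions $\kappa_j:\mathbb R^\F\times\X\to[0,1]$, $0\le j\le J$, such that for every convex Lipschitz $\Phi$,
\begin{align*}
E\Phi(V)-\Phi(0)\le\LL q\sum_{j=0}^JE\big[\kappa_j(V,Y)D_{ck_j}(V,Y)\big].
\end{align*}
The $\kappa_j$ do not depend on $\Phi$. The functions $\rho_j(y):=E\kappa_j(V,y)$ satisfy $P_X\rho_j\le22\cdot2^{-j}$, and $\sum_j\rho_j\le1$ holds $P_X$-almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $z:=\sqrt n\,\Gamma_n(\F,b)$. Let $Q$ be the non-increasing quantile function of $\|\bar Y\|$, and put $I:=n\int_0^{2^{-J}}Q(u)du$. Since $q\le n2^{-J}$, we have $qE\|\bar Y\|\le I$.

\medskip\noindent\emph{Step 1: $I\le\LL z$.} Let $p:=2^{-J-1}$ and $r:=\lceil np\rceil\le\min\{n,k_{J+1}\}$. On an extended space, choose an event $A$ of probability $p$ with $E[\|\bar Y\|;A]=\int_0^pQ$. Set $R=r$ on $A$ and $R=1$ elsewhere. By \eqref{eq:scales2} this pair is admissible.

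Since $np\ge1/2$, we have $np/r\ge1/2$. So with probability at least $1-e^{-1/2}$ there is an index $i\le n$ for which the $i$-th copy of $A$ occurs and $\xi_i\ne0$. Keep the first such term and average out the other signs. This gives
\begin{align*}
z\ge(1-e^{-1/2})\frac rp\int_0^pQ\ge\tfrac12(1-e^{-1/2})I .
\end{align*}

\medskip\noindent\emph{Step 2: independent blocks.} Apply Lemma \ref{lem:couple} with the discrete metric and block length $q$. We have $E\|\bar X_i-\bar X_i^*\|\le2\int_0^{P(X_i\ne X_i^*)}Q$. By concavity of $u\mapsto\int_0^uQ$, replacing the $M$ complete blocks costs at most $2I$. The incomplete block costs at most $qE\|\bar Y\|\le I$.

The odd coupled blocks contribute a sum of at most $M$ independent copies of $T_q$, and so do the even ones. Moreover $T_q=T_U+(T_q-T_U)$. Both terms have the law of $V$, by stationarity and because $q-U$ has the law of $U$. So, with $V_1,V_2,\dots$ independent copies of $V$,
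\begin{align}\label{eq:reduce}
E\|S_n\|\le3I+4E\|V_1+\dots+V_M\| .
\end{align}

\medskip\noindent\emph{Step 3: the run length.} Let $p_j:=\rho_j+2^{-j}$. Define $\Lambda\in\{0,\dots,J\}$ by $P(\Lambda=j\mid Y)=p_j(Y)/46$ for $j\ge1$, with the remaining mass at $0$. Since $\sum_jp_j\le3$, that mass is at least $p_0(Y)/46$. Since $P_Xp_j\le23\cdot2^{-j}$, we have $P(\Lambda\ge j)\le2^{-j}$. By \eqref{eq:scales2}, the pair $(Y,R)$ with $R:=k_\Lambda$ is admissible.

Let $Z$ be built from this pair, and let $t$ be uniform on $\{0,\dots,n-1\}$. Take $Z$, $t$, $(V_a)$ and $(Y,R,\xi)$ to be independent, and set
\begin{align*}
W_N:=cZ_t+V_1+\dots+V_N,\qquad0\le N\le M .
\end{align*}
From now on $D_s$ refers to $\Phi=\|\cdot\|$, so that $D_s(w,y)\le2\|\bar y\|$. The definition of $\xi$ gives
\begin{align}\label{eq:generator}
\sum_jE[p_j(Y)D_{ck_j}(W_N,Y)]\le46\,ED_{cR}(W_N,Y)=\frac{92}c\big(E\|W_N+c\xi\bar Y\|-E\|W_N\|\big)\le\frac{92z}n .
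\end{align}
For the last inequality, $Z_t+\xi\bar Y$ has the law of $Z_{t+1}$. The average over $t$ therefore telescopes, and the triangle inequality bounds it by $cE\|Z_n\|/n$.

\medskip\noindent\emph{Step 4: averaging over blocks.} Fix $1\le N\le M$. Condition on $W_{N-1}$ and apply Lemma \ref{lem:block} to $\|W_{N-1}+\cdot\,\|$. Since $W_N$ is symmetric in $V_1,\dots,V_N$,
\begin{align}\notag
E\|W_N\|-E\|W_{N-1}\|&\le\LL q\sum_jE[\kappa_j(V_N,Y)D_{ck_j}(W_N,Y)]\\ \label{eq:exchange}
&=\frac{\LL q}N\sum_jE[B_j(Y)D_{ck_j}(W_N,Y)],
\end{align}
where $B_j(y):=\sum_{a\le N}\kappa_j(V_a,y)$.

Let $K_N:=4\sqrt{M/N}$. Fix $j$ and $y$, and write $B=B_j(y)$, $\mu=EB=N\rho_j(y)$ and $x=NK_Np_j(y)$. Then $x\ge K_N\mu\ge4\mu$. As $B$ is a sum of independent variables in $[0,1]$,
\begin{align*}
E(B-x)_+\le E[Be^{B-x}]\le e\mu\,e^{(e-1)\mu-x}\le\frac{ex}{K_N}e^{-x/2}\le\frac{\LL}{K_N\sqrt x}.
\end{align*}
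Now $x\ge NK_N2^{-j}$ and $2^J\le M$. Hence, for every $y$,
\begin{align}\label{eq:excess}
\frac1N\sum_{j=0}^JE\big(B_j(y)-NK_Np_j(y)\big)_+\le\frac{\LL\sqrt M}{(NK_N)^{3/2}}\le\LL N^{-3/4}M^{-1/4}.
\end{align}
In \eqref{eq:exchange}, use $B_j\le NK_Np_j+(B_j-NK_Np_j)_+$. Bound the first part by \eqref{eq:generator} and the second by \eqref{eq:excess}. This yields
\begin{align*}
E\|W_N\|-E\|W_{N-1}\|\le\LL q\Big(\frac{K_Nz}n+N^{-3/4}M^{-1/4}E\|\bar Y\|\Big).
\end{align*}
We have $\sum_{N\le M}K_N\le8M$, $\sum_{N\le M}N^{-3/4}\le4M^{1/4}$, $qM\le n$ and $E\|W_0\|\le cz$. Summing over $N$,
\begin{align*}
E\|V_1+\dots+V_M\|\le E\|W_M\|\le\LL(z+qE\|\bar Y\|)\le\LL(z+I).
\end{align*}
Together with \eqref{eq:reduce} and Step 1, this proves $E\|S_n\|\le\LL z$.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:block}}\label{sec:block}

In this section $i,i'$ range over $\{1,\dots,q\}$ and $j$ over $\{0,\dots,J\}$. Take $Y$ independent of the process. Put
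\begin{align}\label{eq:A}
h_j:=k_j+1,\qquad A_j\varphi(i):=\frac1{h_j}\sum_{|i'-i|\le h_j}\varphi(i').
\end{align}
The operators $A_j$ are symmetric, and $A_j1\le3$.

Lemma \ref{lem:lags} provides random levels $\lambda_i,\lambda_i'\in\{0,\dots,J\}$ with $P(\lambda_i>j)=P(\lambda_i'>j)\le2^{-j}$ and
\begin{align}\label{eq:lags}
\big(\lambda_i,(X_s)_{1\le s\le i-h_{\lambda_i}},X_i\big)\overset d=\big(\lambda_i',(X_s)_{1\le s\le i-h_{\lambda'_i}},Y\big).
\end{align}
Let $m_i:=\max\{\lambda_i,\lambda_i'\}$, so that $P(m_i\ge l)\le4\cdot2^{-l}$. Lemma \ref{lem:weights} provides weights $\omega_j(i)\ge0$, which are functions of $(m_1,\dots,m_q)$ only, such that
\begin{gather}\label{eq:W1}
\sum_j\omega_j(i)=1,\qquad\omega_j(i)=0\ \text{ for }j<m_i,\\ \label{eq:W2}
\sum_{j\ge l}A_j\omega_j(i)\le45\sum_{j\ge l}\omega_j(i)\quad\text{for all }i,l,\\ \label{eq:W3}
\sum_i\omega_j(i)\le4\sum_{l\ge j}(3/2)^{l-j}\operatorname{card}\{i:m_i\ge l\}.
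\end{gather}
In particular $\sum_iE\omega_j(i)\le64q2^{-j}$.

\medskip\noindent\emph{Step 1: a pathwise self-bounding inequality.} Let $C:=135$ and
\begin{align*}
u_j(i):=\max_{|t-i|\le h_j}D_{Ch_j}(T_t,X_i),\qquad\mathcal U:=\sum_{i,j}\omega_j(i)u_j(i).
\end{align*}
Each $u_j(i)$ is non-negative and non-decreasing in $j$. By symmetry of $A_j$, summation by parts in $j$, and \eqref{eq:W2},
\begin{align}\label{eq:absorb}
\sum_{i,j}\omega_j(i)A_ju_j(i)=\sum_{i,j}A_j\omega_j(i)\,u_j(i)\le45\,\mathcal U .
\end{align}
Let $t,t'\in[i-h_j,i+h_j]$ with $|t-t'|\le h_j$. Up to sign, $T_t-T_{t'}$ is a sum of at most $h_j$ terms $\bar X_{i'}$, and each such $i'$ is within $h_j$ of both $t$ and $i$. This sum is a convex combination of $0$ and the vectors $Ch_j\bar X_{i'}$, each of the latter with weight $1/(Ch_j)$. Therefore
\begin{align}\label{eq:window}
\Delta(T_t;T_t-T_{t'})\le h_jA_ju_j(i).
\end{align}
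For $|t-i|\le h_j$ and any $v$, two applications of \eqref{eq:C2} in Lemma \ref{lem:convex} give
\begin{align*}
\Delta(T_t;v)\le\tfrac14\Delta(T_{i-h_j};4v)+\tfrac12\Delta(T_i;T_i-T_{i-h_j})+\Delta(T_t;T_t-T_i).
\end{align*}
Take $v=Ch_j\bar X_i$, and use \eqref{eq:window} and $4Ch_j\le ck_j$. We get
\begin{align*}
u_j(i)\le D_{ck_j}(T_{i-h_j},X_i)+\frac3{2C}A_ju_j(i).
\end{align*}
Multiply by $\omega_j(i)$ and sum. By \eqref{eq:absorb}, the last term contributes at most $\mathcal U/2$. Since $\mathcal U$ is finite,
\begin{align}\label{eq:self}
\mathcal U\le2\sum_{i,j}\omega_j(i)D_{ck_j}(T_{i-h_j},X_i).
\end{align}

\medskip\noindent\emph{Step 2: adding one observation.} Let $g$ be a Borel subgradient of $\Phi$. It is bounded, because $\Phi$ is Lipschitz. By convexity, \eqref{eq:lags}, and $E\langle g(T_i),\bar Y\rangle=0$,
\begin{align*}
E\Phi(T_i)-E\Phi(T_{i-1})&\le E\langle g(T_i),\bar X_i\rangle\\
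&=E\big[\langle g(T_i)-g(T_{i-h_{\lambda_i}}),\bar X_i\rangle+\langle g(T_{i-h_{\lambda_i'}})-g(T_i),\bar Y\rangle\big].
\end{align*}
Let $j\ge m_i$. Apply \eqref{eq:C1} in Lemma \ref{lem:convex} with $v=h_j\bar X_i$ and with $v=h_j\bar Y$, and then use \eqref{eq:window}. Pathwise,
\begin{align*}
\langle g(T_i)-g(T_{i-h_{\lambda_i}}),\bar X_i\rangle&\le u_j(i)+A_ju_j(i),\\
\langle g(T_{i-h_{\lambda_i'}})-g(T_i),\bar Y\rangle&\le D_{ck_j}(T_i,Y)+A_ju_j(i).
\end{align*}
By \eqref{eq:W1}, we may average these bounds with the weights $\omega_j(i)$. The right-hand sides are non-negative, so their expected sum over all $i\le q$ bounds $E\Phi(T_t)-\Phi(0)$ for every $t$. With \eqref{eq:absorb} and \eqref{eq:self}, this gives
\begin{align}\label{eq:oneblock}
E\Phi(V)-\Phi(0)\le182\sum_{i,j}E\Big[\omega_j(i)\big(D_{ck_j}(T_{i-h_j},X_i)+D_{ck_j}(T_i,Y)\big)\Big].
\end{align}

\medskip\noindent\emph{Step 3: the densities.} Define measures $\nu_j$ on $\mathbb R^\F\times\X$, which do not involve $\Phi$, by
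\begin{align*}
\int\varphi\,d\nu_j:=\frac1{2(3q+1)}\sum_iE\big[\omega_j(i)\big(\varphi(T_{i-h_j},X_i)+\varphi(T_i,Y)\big)\big].
\end{align*}
Let $\varphi\ge0$. We have $\omega_j(i)\le1\{\lambda_i\le j\}$, and by \eqref{eq:lags},
\begin{align*}
E[\varphi(T_{i-h_j},X_i);\lambda_i\le j]=E[\varphi(T_{i-h_j},Y);\lambda'_i\le j]\le E\varphi(T_{i-h_j},Y).
\end{align*}
The indices $i-h_j$ are distinct elements of $\{-q,\dots,2q\}$, and so are the indices $i$. Hence $\nu_j\le\Law(V)\otimes P_X$. Let $\kappa_j\in[0,1]$ be the density of $\nu_j$. Then \eqref{eq:oneblock} is the asserted inequality. The total mass of $\nu_j$ is $P_X\rho_j\le64q2^{-j}/(3q+1)\le22\cdot2^{-j}$. Finally, by \eqref{eq:W1}, the second marginal of $\sum_j\nu_j$ is $\frac q{3q+1}P_X$, so $\sum_j\rho_j\le1$. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}\label{sec:lower}

Fix an admissible pair, with law $\mu$. We construct a process with $E\|S_n\|\ge E\|Z_n\|/17$.

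\medskip\noindent\emph{Construction.} For each $s\in\mathbb Z$, independently, take a Poisson process of points $(y,r,y',\varepsilon)$ with intensity $(2r)^{-1}\mu(dy,dr)P_X(dy')$ and a fair sign $\varepsilon$. Such a point covers the times $s,\dots,s+r-1$. It displays $y$ if $\varepsilon=1$ and $y'$ otherwise. If exactly one point covers $i$, let $X_i$ be the value it displays. Otherwise let $X_i$ be a fresh draw from $P_X$.

The process is stationary. The number of points covering a given time is Poisson with mean $1/2$, and their pairs $(y,r)$ have law $\mu$. Hence $X_i\sim P_X$.

The expected number of points covering both $-k$ and $0$ is $E[(R-k)_+/(2R)]\le b(k)/2$. Recompute $(X_i)_{i\ge0}$ with these points replaced by an independent copy. The new sequence has the same law and is independent of $\mathcal M_{-\infty}^{-k}$. It differs from the old one with probability at most $b(k)$. Thus $\beta(k)\le b(k)$.

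\medskip\noindent\emph{The lower bound.} Only points starting in $\{1-n,\dots,n\}$ affect $S_n$. Index them by $a$, and let $N_a$ be the number of times in $\{1,\dots,n\}$ covered by $a$ alone. Then $S_n$ is $\frac12\sum_a\varepsilon_aN_a(\bar y_a-\bar y'_a)$ plus a vector that does not depend on the signs. By symmetry and Jensen's inequality,
\[
E\|S_n\|\ge\tfrac12E\Big\|\sum_a\varepsilon_aN_a\bar y_a\Big\| .
\]
Given all the triples $(y_a,r_a,\varepsilon_a)$, the starting times are independent and uniform on $2n$ positions. So the conditional mean of $N_a$ is
\begin{align*}
\frac{r_a}2\prod_{a'\ne a}\Big(1-\frac{r_{a'}}{2n}\Big)\ge\frac{r_a}2\,\Pi,\qquad\text{where }\Pi:=\prod_a\Big(1-\frac{r_a}{2n}\Big).
\end{align*}
Jensen's inequality and the contraction principle give $E\|S_n\|\ge\frac14E[\Pi\,\|\sum_a\varepsilon_ar_a\bar y_a\|]$.

The pairs $(y_a,r_a)$ form a Poisson process with intensity $(n/r)\mu$. Hence $E\Pi=e^{-1/2}$, and under the density $\Pi/E\Pi$ they form a Poisson process with intensity $(1-\frac r{2n})\frac nr\mu\ge\frac n{2r}\mu$. At intensity $\frac n{2r}\mu$, the sum $\sum_a\varepsilon_ar_a\bar y_a$ has the law of $Z_K$, where $K$ is an independent Poisson variable with mean $n/2$.

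The sequence $E\|Z_t\|$ is non-decreasing, and $E\|Z_t\|/t$ is non-increasing by exchangeability. Therefore
\[
E\|Z_K\|\ge\frac{E\min\{K,n\}}nE\|Z_n\|\ge(1-e^{-1/2})E\|Z_n\| ,
\]
where the last step writes $K$ as a sum of $n$ Poisson variables with mean $1/2$. Finally, $\frac14e^{-1/2}(1-e^{-1/2})>1/17$. \qed

\subsection{Proof of Theorem \ref{thm:tau}}\label{sec:tau}

Define $k_j,J,q,M$ by \eqref{eq:scales} with $\tau$ in place of $\eta$. Write $p_l:=\mathbf p_n(l)$, and let $j(l)$ be the largest $j\le J$ with $k_j\le p_l$. Then
\begin{align}\label{eq:jl}
n2^{-j(l)}\le2^{l+1}p_l .
\end{align}
Indeed, if $p_l<k_{j(l)+1}$, then $n2^{-j(l)-1}<n\tau(p_l)\le2^lp_l$. Otherwise $j(l)=J$ and $p_l\ge k_{J+1}>n2^{-J-1}$.

\medskip\noindent\emph{Step 1: independent blocks.} For $h\in\F-\F$ we have $|h(x)-h(y)|\le2\|h\|_\infty d_\F(x,y)$. Let $S(h)$ be the centered sum of $h$ over $M$ independent copies of $(X_1,\dots,X_q)$. Lemma \ref{lem:couple} with block length $q$ gives
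\begin{align*}
\sqrt n\,E\sup_{h\in\F-\F}|G_n[h]|\le2E\sup_{h\in\F-\F}|S(h)|+2(n2^{-J}+q)\diam(\F,\|\cdot\|_\infty).
\end{align*}
By \eqref{eq:jl}, $q\le n2^{-J}\le2p_0$. So the last term is at most $8\sqrt n\diam(\F,\|\cdot\|_{(0)})$.

\medskip\noindent\emph{Step 2: all coupling errors at once.} For each $j\le J$, apply Lemma \ref{lem:couple} with block length $k_j$ inside each copy, discarding indices beyond $q$. Do this independently across copies. Let $S^{(j)}$ be the coupled sum, and let $\mathcal E_j$ be the total $d_\F$-distance between the original and the coupled observations.

Then $\mathcal E_j$ is a sum of $M$ independent terms in $[0,q]$, each with mean at most $2q2^{-j}$. Thus $E\mathcal E_j\le2n2^{-j}$ and $\operatorname{Var}\mathcal E_j\le2qn2^{-j}$. Since $q2^J\le n$, the variable $\Upsilon:=\max_j2^j\mathcal E_j/n$ satisfies
\begin{align*}
E\Upsilon\le2+\sum_{j\le J}\sqrt{2q2^j/n}\le\LL .
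\end{align*}
By \eqref{eq:jl}, for all $l$ and all $h\in\F-\F$,
\begin{align*}
|S(h)-S^{(j(l))}(h)|\le4\Upsilon\sqrt n\,\|h\|_{(l)}.
\end{align*}

\medskip\noindent\emph{Step 3: chaining.} Split $S^{(j(l))}(h)$ into its odd and even blocks. Each part is a sum of independent centered terms bounded by $2p_l\|h\|_\infty$, with total variance at most $n\sigma_{p_l}(h)^2$. By Bernstein's inequality, for $u\ge1$,
\begin{align*}
P\big(|S^{(j(l))}(h)|>\LL u\sqrt n\,\|h\|_{(l)}\big)\le4e^{-u2^{l+2}} .
\end{align*}
Fix an admissible partition sequence and a representative $\pi_lf$ of each cell $T(f,\mathcal T_l)$. There are at most $2^{2^{l+1}}$ links $\pi_{l+1}f-\pi_lf$ at level $l$. A union bound over links and levels, combined with Step 2, gives a variable $\Upsilon'$ with $E\Upsilon'\le\LL$ such that
\begin{align*}
|S(\pi_{l+1}f-\pi_lf)|\le\Upsilon'\sqrt n\,\diam\big(T(f,\mathcal T_l),\|\cdot\|_{(l)}\big)\quad\text{for all }f,l .
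\end{align*}
At $l=\lceil\log_2n\rceil$ we use the trivial bound $|S(f-\pi_lf)|\le2n\|f-\pi_lf\|_\infty\le2\sqrt n\|f-\pi_lf\|_{(l)}$. Since $\pi_0f$ does not depend on $f$, summing along the chains of $f$ and $f_0$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:sep}}\label{sec:cor}

Fix an admissible pair. By \eqref{eq:moments}, the terms of $Z_n$ with $R_i>q$ have expected total norm at most $2nb(q)\sup_f\|f\|_\infty$. For the other terms, write $P_Xf=Ef(Y_i')$ with independent $Y_i'\sim P_X$, and condition on everything but the signs. Their contribution is at most
\begin{align*}
2\mathfrak t(\F)\,E\Big(\sum_{i\le n}\xi_i^21\{R_i\le q\}\Big)^{1/2}\le2\mathfrak t(\F)\big(nE\min\{R,q\}\big)^{1/2}\le2\mathfrak t(\F)\Big(n\sum_{k<q}b(k)\Big)^{1/2}.
\end{align*}
Now apply Theorem \ref{thm:main}(i). \qed

\appendix
\begin{center}{\huge Appendix}\end{center}

\section{Coupling Technique}

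Both lemmas in this section are known. We state them in the form used above.

\begin{lemma}\label{lem:couple}
Let $d$ be the discrete metric or $d_\F$, and cut $\mathbb N$ into consecutive blocks of length $k$. On an extended space there is a sequence $(X_i^*)_{i\ge1}$ with the following properties. Each block has the law of $(X_1,\dots,X_k)$. The odd blocks are independent, and so are the even blocks. The sum of $E\,d(X_i,X_i^*)$ over any block is at most $k\tau_d(k)$.
\end{lemma}

\begin{proof}
Refining the Polish topology without changing the Borel sets, we may assume that every $f\in\F$ is continuous. By the $\tau$-coupling lemma (\cite[Lemma 1]{DM06}; see also \cite[Appendix A]{Pouzo}), the infimum defining $\tau_d$ equals its Kantorovich dual. It is attained by a function of the past, the block and an independent uniform variable.

Apply this to block $a$, with past $\mathcal M_{-\infty}^{(a-2)k}$ and a fresh uniform variable $\zeta_a$. The new block is independent of $\mathcal M_{-\infty}^{(a-2)k}\vee\sigma(\zeta_1,\dots,\zeta_{a-2})$. This $\sigma$-algebra determines all earlier new blocks of the same parity.
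\end{proof}

The next lemma is the distributional form of Goldstein's maximal coupling \cite{Goldstein}.

\begin{lemma}\label{lem:lags}
In the setting of Section \ref{sec:block}, there are $\lambda_i,\lambda_i'\in\{0,\dots,J\}$ on an extended space that satisfy \eqref{eq:lags} and $P(\lambda_i>j)=P(\lambda'_i>j)\le2^{-j}$.
\end{lemma}

\begin{proof}
Fix $i$. Let $O_j:=((X_s)_{1\le s\le i-h_j},X_i)$, and let $O_j'$ be the same with $Y$ in place of $X_i$. Denote their laws by $\mu_j$ and $\mu_j'$, and let $\pi_j:=\mu_j\wedge\mu_j'$. The mass of $\pi_j$ is at least $1-\eta(k_j)\ge1-2^{-j}$. The mass of $\pi_J$ is $1$, because $i-h_J<0$.

Let $\tilde\pi_j$ be the image of $\pi_{j-1}$ under the projection taking $O_{j-1}$ to $O_j$, with $\tilde\pi_0:=0$. Then $\tilde\pi_j\le\pi_j$. For $j=0,1,\dots$ in turn, if $\lambda_i$ is not yet defined, set $\lambda_i=j$ with probability
\begin{align*}
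\frac{d(\pi_j-\tilde\pi_j)}{d(\mu_j-\tilde\pi_j)}(O_j),
\end{align*}
using fresh randomness. By induction, the law of $O_j$ is $\mu_j-\tilde\pi_j$ on $\{\lambda_i\ge j\}$, is $\pi_j-\tilde\pi_j$ on $\{\lambda_i=j\}$, and is $\pi_j$ on $\{\lambda_i\le j\}$. Define $\lambda_i'$ in the same way from $O_j'$ and $\mu_j'$. The law of $O'_j$ on $\{\lambda_i'=j\}$ is again $\pi_j-\tilde\pi_j$. This proves both claims.
\end{proof}

\section{Supplementary Lemmas}

\begin{lemma}\label{lem:convex}
Let $\Phi$ be convex with subgradient $g$. For all vectors $x,w,v$,
\begin{align}\label{eq:C1}
\langle g(x)-g(w),v\rangle&\le\Delta(w;v)+\Delta(x;x-w),\\ \label{eq:C2}
\Delta(x;v)&\le\tfrac12\Delta(w;2v)+\Delta(x;x-w).
\end{align}
\end{lemma}

\begin{proof}
Writing $v=(w+v-x)+(x-w)$ gives $\langle g(x),v\rangle\le\Phi(w+v)+\Phi(2x-w)-2\Phi(x)$. Adding $-\langle g(w),v\rangle\le\Phi(w-v)-\Phi(w)$ yields \eqref{eq:C1}. For \eqref{eq:C2}, add the two inequalities $\Phi(x\pm v)\le\frac12\Phi(w\pm2v)+\frac12\Phi(2x-w)$ and subtract $2\Phi(x)$.
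\end{proof}

\begin{lemma}\label{lem:weights}
Let $h_0\le\dots\le h_J$ be positive integers, and let $A_j$ be as in \eqref{eq:A}. For any $m_1,\dots,m_q\in\{0,\dots,J\}$ there are $\omega_j(i)\ge0$ satisfying \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:W3}.
\end{lemma}

\begin{proof}
Let $\chi_l(i):=1\{m_i\ge l\}$ and
\begin{align*}
H_j(i):=\sum_{l=j}^J\Big(\frac32\Big)^{l-j}\frac1{h_l}\sum_{i'=1}^qe^{-|i-i'|/h_l}\chi_l(i'),\qquad\Omega_j:=\min\{1,\chi_j+H_j\},
\end{align*}
with $H_{J+1}=\Omega_{J+1}=0$. Directly from the definition,
\begin{align}\label{eq:H}
H_j\ge\tfrac32H_{j+1},\qquad A_j\chi_j\le eH_j,\qquad H_j(i')\le eH_j(i)\ \text{ if }|i-i'|\le h_j .
\end{align}
Set $\omega_j:=\Omega_j-\Omega_{j+1}\ge0$. Since $\Omega_j(i)=1$ for $j\le m_i$, \eqref{eq:W1} holds. Since $\omega_j\le\chi_j+H_j$ and $h^{-1}\sum_{s\in\mathbb Z}e^{-|s|/h}\le3$, \eqref{eq:W3} holds.

It remains to prove \eqref{eq:W2}, whose right-hand side is $45\,\Omega_l(i)$. By \eqref{eq:H}, $A_j\omega_j\le A_j\chi_j+A_jH_j\le4eH_j$. Hence
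\begin{align}\label{eq:tail}
\sum_{j\ge l}A_j\omega_j(i)\le12e\,H_l(i).
\end{align}
If $H_l(i)\le1$, then $H_l(i)\le\Omega_l(i)$ and we are done.

Otherwise $\Omega_l(i)=1$. Let $p$ be the largest index with $H_p(i)>1$. By \eqref{eq:tail}, the levels $j>p$ contribute at most $12e$. The levels $p-3,\dots,p$ contribute at most $3$ each. If $j\le p-4$ and $|i'-i|\le h_j$, then \eqref{eq:H} gives
\[
H_{j+1}(i')\ge(3/2)^3H_p(i')\ge(3/2)^3e^{-1}H_p(i)>1 .
\]
So $\omega_j(i')=0$, and these levels contribute nothing. The total is at most $12e+12<45$.
\end{proof}

\end{document}
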